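# Optimal subelliptic estimates for geometric Kramers–Fokker–Planck operators on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal exponents in Nier's subelliptic estimates for the geometric Kramers–Fokker–Planck operator on a manifold with boundary. For all his boundary conditions the resolvent decays like $|\lambda|^{-1/2}$ along the imaginary axis. The gain in position is $2/3$ of a derivative for absorption, $1/2$ for specular reflection and $1/3$ in general. Lebeau's maximal estimate always holds for absorption; for specular reflection it holds if and only if the boundary is totally geodesic. We also remove the locality and gap assumptions on the boundary operator. The optimal resolvent exponent is then $2/5$.

**MSC:** 35H10, 35H20, 35Q84, 58J32, 58J50.

**Keywords:** Kramers–Fokker–Planck equation, boundary value problem, subelliptic estimates, glancing rays.

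## 1 Introduction

### 1.1 Motivations

On a closed manifold, Lebeau [Leb] proved maximal estimates for the geometric Kramers–Fokker–Planck operator (see also [NSW]). The resolvent decays like $|\lambda|^{-1/2}$, gains $2/3$ of a derivative in position, and controls transport and diffusion separately.

Nier [Nie, Theorems 1.1 and 1.2] treated manifolds with boundary, with smaller exponents. Nier and Shen [NiSh, §1.4] record their optimality as unknown. Bounce-back and general partial reflection were left open in [Nie, §9.1]. The table gives the resolvent exponent and the Sobolev order. Each entry in the last column is optimal for its class.

| Boundary condition | [Nie] | This article |
|---|---|---|
| absorption | $1/4$; $<1/18$ | $1/2$; $2/3$ |
| specular reflection | $1/4$; $1/3$ | $1/2$; $1/2$ |
| strict contraction | $1/4$; $<1/18$ | $1/2$; $1/3$ |
| any energy-preserving contraction | not covered | $2/5$; $1/3$ |

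Most later work concerns local Hölder regularity near the grazing set [Sil, Zhu, RoWe, KW1, KW2] or well-posedness [Val]. Two papers are closer to this one.

- Dong, Guo and Yastrzhembskiy [DGY] control two velocity derivatives under specular reflection, at the price of velocity weights. We show that some loss is unavoidable.
- Niebel and Valentini [NiVa] prove the natural trace theorem on a half-space, which we use. They also show that it fails on the energy space of a bounded domain with Gaussian velocities. We will see that it holds on the domain of the operator.

### 1.2 The problem

Let $(\overline Q,g)$ be a smooth compact Riemannian manifold of dimension $d$ with nonempty boundary, or a compact perturbation of the Euclidean half-space. Functions on $X=T^*Q$ take values in a separable Hilbert space $\mathfrak f$, and $\|\cdot\|$ is the norm of $L^2(dq\,dp)$. With $\mathcal Y$ the geodesic vector field, set
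$$P=\mathcal Y+\mathcal O,\qquad P_-=-\mathcal Y+\mathcal O,\qquad \mathcal O=\tfrac12(-\Delta_p+|p|^2).$$
The map $p\mapsto-p$ exchanges $P$ and $P_-$. The space $\mathcal V$, written $L^2(Q;\mathcal H^1)$ in [Nie], has norm $\|u\|_{\mathcal V}^2=\|\nabla_pu\|^2+\|\langle p\rangle u\|^2$. We write $H^s$ for the functions with $s$ derivatives in $q$, up to the boundary, with values in $L^2_p$ (see §3.1).

Let $p_n$ be the outward normal component of $p$, and $\Gamma_\pm=\{\pm p_n>0\}\subset\partial X$. Boundary norms refer to $|p_n|dq'dp$. The trace $\gamma u$ has restrictions $\gamma_\pm u$ to $\Gamma_\pm$.

**Hypothesis.** The operator $\mathcal R:L^2(\Gamma_+)\to L^2(\Gamma_-)$ satisfies $\|\mathcal R\|\le1$ and commutes with bounded functions of $|p|$.

We study the realization $K$ of $P$ with domain
$$D(K)=\{u\in\mathcal V:\ Pu\in L^2,\ \gamma_-u=\mathcal R\gamma_+u\}.$$
The trace of such a function is a priori square integrable on bounded sets of momenta (§3.1).

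Nier's conditions are indexed by an operator $A$, and $\mathcal R$ corresponds to $(1-A)(1+A)^{-1}$ [Nie, §5.2]. There are two cases.

- The case $A=0$ is *reflection*: $\gamma u(q,-p_n,p')=j\gamma u(q,p_n,p')$, where $j$ is a unitary involution of $\mathfrak f$. Specular reflection is $\mathfrak f=\mathbb C$, $j=1$.
- The case $A\ne0$ means that $\mathcal R$ is local in $q$ and $\|\mathcal R\|<1$. Absorption is $\mathcal R=0$.

### 1.3 Main results

The estimates below hold for all $u\in D(K)$ and $\lambda\in\mathbb R$, with $f=(K-i\lambda)u$.

**Theorem 1.1 (general contractions).** *The operator $K-\frac d2$ is maximal accretive. The adjoint $K^*$ is $P_-$ with the condition $\gamma_+u=\mathcal R^*\gamma_-u$. Moreover*
$$\Lambda^2\|u\|+\Lambda\|u\|_{\mathcal V}+\Lambda^{2/3}\|u\|_{H^{1/3}}+\Lambda^{1/2}\|\gamma u\|+\Lambda\|\langle p\rangle^{-1/2}\gamma u\|\le C\|f\|\tag{1.1}$$
*with $\Lambda=\langle\lambda\rangle^{1/5}$. If $\mathcal R$ commutes with the dilations $p\mapsto tp$, $t>0$, then (1.1) holds with $\Lambda=\langle\lambda\rangle^{1/4}$.*

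**Theorem 1.2 (the case $A\neq0$).** *If $\|\mathcal R\|<1$, then*
$$\langle\lambda\rangle^{1/2}\|u\|+\langle\lambda\rangle^{1/4}\big(\|u\|_{\mathcal V}+\|u\|_{H^{1/3}}+\|\gamma u\|\big)\le C\|f\|.\tag{1.2}$$
*If $\mathcal R=0$, the maximal estimate holds:*
$$\langle\lambda\rangle^{1/2}\|u\|+\|\mathcal Ou\|+\|(\mathcal Y-i\lambda)u\|+\|u\|_{H^{2/3}}\le C\|f\|.\tag{1.3}$$

**Theorem 1.3 (the case $A=0$).** *For reflection, (1.1) holds with $\Lambda=\langle\lambda\rangle^{1/4}$, and*
$$\|u\|_{H^{1/2}}\le C\|f\|.$$
*If $\partial Q$ is totally geodesic, (1.3) holds.*

Call a tangent vector to $\partial Q$ *convex* or *concave* according to the sign of the second fundamental form on it, the Euclidean ball being convex. Every bounded Euclidean domain of dimension $d\ge2$ has a convex direction.

**Theorem 1.4 (optimality).** *Let $d\ge2$ and $\mathfrak f=\mathbb C$.*

**a)** *Suppose there is a convex direction. For specular reflection, $D(K)\not\subset H^s$ when $s>1/2$, and none of the five powers of $\langle\lambda\rangle$ in (1.1) with $\Lambda=\langle\lambda\rangle^{1/4}$ can be increased. There is also a unitary $\mathcal R$, local in $q$, for which none of them can be increased with $\Lambda=\langle\lambda\rangle^{1/5}$.*

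**b)** *Suppose there is a concave direction. For specular reflection, $D(K)\not\subset D(\mathcal O)$, and $D(K)\not\subset H^s$ when $s>13/21$.*

**c)** *For every $Q$ and $\mathcal R=0$, neither the powers of $\langle\lambda\rangle$ in (1.2) nor the order $2/3$ in (1.3) can be increased. For every $Q$ there is an $\mathcal R$, local in $q$ and with $\|\mathcal R\|<1$, such that $D(K)\not\subset H^s$ for all $s>1/3$.*

Thus (1.3) holds for specular reflection exactly when $\partial Q$ is totally geodesic. Two finer questions about specular reflection are not settled here. When there are concave directions but no convex ones, we only locate the Sobolev threshold in $[1/2,13/21]$. When there are convex directions but no concave ones, we do not decide whether $D(K)\subset D(\mathcal O)$.

### 1.4 Guidelines for reading this text

Curvature acts as a normal force of size $|p|^2$. Section 2 therefore studies a half-space with a constant force, and proves estimates that are uniform in this force. Section 3 transfers them to the manifold. The dependence on $\lambda$ is obtained there by comparing $u$ with a dilate of itself. Section 4 constructs the examples and Section 5 lists consequences. The whole-space estimates are recalled in Appendix A.

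## 2 Half-space model problems

Let $\mathbb H=\{x\in\mathbb R^d:x_1>0\}$ and $v\in\mathbb R^d$. For $F\in\mathbb R^d$, $\lambda\in\mathbb R$ and $\mu>0$, put
$$L_0=v\cdot\partial_x-i\lambda,\qquad L=L_0+F\cdot\partial_v,\qquad \ell=v_1\partial_{x_1}+F_1\partial_{v_1},$$
$$\rho=(x_1^{2/3}+v_1^2)^{1/2},\qquad z=v_1x_1^{-1/3},\qquad |u|_+^2=\|\nabla_vu\|^2+\mu^2\|u\|^2.$$
Let $|\cdot|_-$ be the dual norm of $|\cdot|_+$. Let $[u]_s=\||D_x|^su^0\|$, where $u^0$ is the extension of $u$ by zero. The boundary measure is $|v_1|dx'dv$, and $v_1>0$ is incoming. **The constants in this section do not depend on $F,\lambda,\mu$.**

We use three standard facts [Tri].

- **(S1)** For $|s|<1/2$, multiplication by $1_{\{x_1>c\}}$ is bounded for the norm $\||D_x|^s\cdot\|$.
- **(S2)** For $0\le s<1/2$, $\||x_1-c|^{-s}w\|\lesssim\||D_x|^sw\|$.
- **(S3)** Let $\tau_{j,h}$ be the translation by $he_j$ in $x$. For an integer $m>s>0$, the squared norm of $H^s(\mathbb H)$ is equivalent to $\|u\|^2+\sum_j\int_0^1h^{-1-2s}\|(\tau_{j,h}-1)^mu\|^2dh$.

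In (S1) and (S2), $c$ may depend on $v$.

### 2.1 Traces and integration by parts

Let $\mathcal E$ be the space of $u$ with $|u|_++|L_0u|_-<\infty$. The space $C_0^\infty(\overline{\mathbb H}\times\mathbb R^d)$ is dense in $\mathcal E$. To see this, cut off in $v$ and then in $x$, translate in $x_1$, and mollify in $x$ and then in $v$.

The next lemma is the trace theorem of Niebel and Valentini [NiVa], in a form with parameters. We give a short variant of their proof, which combines a multiplier depending on $z$ with a Hardy inequality.

**Lemma 2.1.** *The trace extends to $\mathcal E$, and for $u,w\in\mathcal E$,*
$$\|\gamma u\|^2\lesssim|u|_+|L_0u|_-,\qquad \langle Lu,w\rangle+\langle u,Lw\rangle=-\int v_1\langle\gamma u,\gamma w\rangle_{\mathfrak f}\,dx'dv.$$

*Proof.* By density it suffices to prove the inequality for smooth, compactly supported $u$. Put $N=|u|_++|L_0u|_-$ and $H=\|\rho^{-1}u\|$. Let $\theta$ be smooth and constant near $\pm\infty$. Integration by parts in $x$ gives
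$$2\operatorname{Re}\langle\theta(z)u,L_0u\rangle=-\int v_1\theta(\infty\operatorname{sign}v_1)|\gamma u|^2+\frac13\int x_1^{-2/3}z^2\theta'(z)|u|^2.\tag{2.1}$$
The left side is $O(N(N+H))$, because $|\partial_{v_1}\theta(z)|\lesssim\rho^{-1}$.

Let $u_0=u|_{v_1=0}$ and $J=\int x_1^{-1/3}|u_0|^2dx\,dv'$. Then $\|\rho^{-1}u_0\|^2=\pi J$. Hardy's inequality in $v_1$ gives $\|\rho^{-1}(u-u_0)\|\le2N$, so $H\lesssim N+\sqrt J$.

Choose $\theta$ with compact support and $\int z^2\theta'\,dz=3$. The boundary term in (2.1) vanishes, and the last term equals $J+O(N(H+\sqrt J))$. Hence $J\lesssim N(N+\sqrt J)$, and so $H\lesssim N$.

Now choose $\theta=\pm1$ near $\pm\infty$. Then (2.1) gives $\|\gamma u\|^2\lesssim N^2$. Apply this to $u(tx,v)$, with $t\lambda$ in place of $\lambda$, to get $\|\gamma u\|^2\lesssim t^{-1}|u|_+^2+t|L_0u|_-^2$. Optimizing in $t$ finishes the proof. ∎

### 2.2 Regularity estimates

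**Proposition 2.2.** *Let $u\in\mathcal E$ and $Lu=f_1+f_0$ with $f_0\in L^2$. Then*
$$[u]_{1/3}\lesssim|u|_++|f_1|_-+[f_0]_{-1/3}+\|\gamma u\|.\tag{2.2}$$
*Moreover,*
$$[u]_{1/3}\lesssim|u|_+^{2/3}|L_0u|_-^{1/3}.\tag{2.3}$$

*Proof.* We argue by duality. For $k\in\mathcal S(\mathbb R^{2d})$, let $w\in\mathcal S$ solve $(-L+\mu^2-\frac12\Delta_v)w=k$ in the whole space. Put $M=\||D_x|^{-1/3}k\|$. Lemma A.1 gives
$$\||D_x|^{1/3}w\|+|w|_+\lesssim M.$$
We claim that $\|\gamma w\|\lesssim M$. Since $w$ is defined on the whole space, the reflection $(x_1,v_1)\mapsto(-x_1,-v_1)$ lets us assume $F_1\ge0$.

For $v_1>0$, define $t>0$ and $y$ by
$$v_1=F_1t+\sqrt t,\qquad y=t^{-3/2}\big(x_1-\tfrac12F_1t^2\big).$$
Fix a smooth nonincreasing $\theta$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. On $x_1>0$ set $\psi=\theta(y)1_{\{v_1>0\}}$. This function is smooth there, and its boundary value is $1_{\{v_1>0\}}$.

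With $t'=dt/dv_1=(F_1+\frac12t^{-1/2})^{-1}$, we compute
$$\partial_{v_1}y=-t'\big(F_1t^{-1/2}+\tfrac32yt^{-1}\big),\qquad \ell y=t^{-1}\big(1+\tfrac12F_1t'-\tfrac32F_1t'y\big).$$
Since $F_1t'\le1$ and $t'\le2\sqrt t$, it follows that
$$|\partial_{v_1}\psi|^2+|\ell\psi|\lesssim t^{-1}1_{\{0\le y\le1\}}\le\big|x_1-\tfrac12F_1t^2\big|^{-2/3}.$$
By (S2), $\int|\ell\psi||w|^2+|\psi w|_+^2\lesssim M^2$.

For fixed $v$, the function $1_{\{x_1>0\}}\psi$ is an average of indicators of intervals in $x_1$. Hence (S1) gives $[\psi w]_{1/3}\lesssim M$. Integrating by parts on $\mathbb H$,
$$\int_{v_1>0}v_1|\gamma w|^2=-\int(\ell\psi)|w|^2-2\operatorname{Re}\big\langle\psi w,(\mu^2-\tfrac12\Delta_v)w-k\big\rangle\lesssim M^2.$$
The multiplier $\psi(x_1,-v_1)$ satisfies the same bounds and treats $v_1<0$. The claim follows.

Green's formula for $w$ and $u$ now bounds $|\langle k,u^0\rangle|$ by $M$ times the right side of (2.2). This proves (2.2).

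Taking $F=0$ and $f_0=0$, Lemma 2.1 yields $[u]_{1/3}\lesssim|u|_++|L_0u|_-$. Rescaling $x$ gives $[u]_{1/3}\lesssim t^{-1/3}(|u|_++t|L_0u|_-)$ for all $t>0$, which is (2.3). ∎

### 2.3 Full absorption

Here $\mu=1$. Let $a(x)=\operatorname{diag}(1,a'(x))$ be real symmetric, bounded, uniformly elliptic and Lipschitz. Write $\Delta_a=a^{ij}(x)\partial_{v_i}\partial_{v_j}$.

**Proposition 2.3.** *Let $u\in\mathcal E$ have compact support, with $\gamma u=0$ for $v_1>0$. Suppose $f=(L+1-\frac12\Delta_a)u\in L^2$. Then*
$$\|u\|_{H^{2/3}}+\|\nabla_v^2u\|\lesssim\|f\|,$$
*with a constant depending only on $d$ and the bounds on $a$.*

*Proof.* Green's formula gives $|u|_+\lesssim\|f\|$. The rest has four steps.

**Step 1. We show that**
$$|F_1|\int\rho^{-3}|u|^2\lesssim\|f\|^2.\tag{2.4}$$
Let $n(x_1,v_1)$ and $\phi(x_1,v_1)$ be the $L^2(dx'dv')$ norms of $u$ and $f$, extended by zero to $x_1<0$. Put $n_\varepsilon=(n^2+\varepsilon^2)^{1/2}$.

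We use Kato's argument. Pair the equation with $\varphi u/n_\varepsilon$, where $0\le\varphi\in\mathcal S(\mathbb R^2)$, and take real parts. By density in $\mathcal E$, the transport term equals
$$-\int(\ell\varphi)(n_\varepsilon-\varepsilon)-\int_{x_1=0}v_1\varphi\,(n_\varepsilon-\varepsilon).$$
The boundary contribution is nonnegative, since $\gamma u$ is supported in $v_1<0$. The diffusion term is at least $\frac12\int\partial_{v_1}\varphi\,\partial_{v_1}n_\varepsilon$. Letting $\varepsilon\to0$ gives
$$(\ell+1-\tfrac12\partial_{v_1}^2)n\le\phi\quad\text{on }\mathbb R^2.$$
By the positivity in Lemma A.1, $n\le\bar n:=(\ell+1-\frac12\partial_{v_1}^2)^{-1}\phi$.

Take the Fourier transform in $x_1$ and put $m(\xi)=\|\hat\phi(\xi,\cdot)\|$. Since $F_1\partial_{v_1}|\hat{\bar n}|^2=2\operatorname{Re}\big(\overline{\hat{\bar n}}\;\widehat{\ell\bar n}\big)$, Lemma A.1 gives
$$|F_1|\sup_{v_1}|\hat{\bar n}(\xi,v_1)|^2\le2\|\hat{\bar n}(\xi,\cdot)\|\,\|\widehat{\ell\bar n}(\xi,\cdot)\|\lesssim|\xi|^{-2/3}m(\xi)^2.$$
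For $h>0$, use Plancherel's formula on $|\xi|>1/h$ and the Cauchy–Schwarz inequality on $|\xi|\le1/h$. This gives
$$|F_1|h^{-2/3}\sup_{v_1}\int_0^h\bar n^2dx_1\lesssim\int\min\big((h|\xi|)^{1/6},(h|\xi|)^{-2/3}\big)m(\xi)^2d\xi.$$
Integrate against $dh/h$. Since $\rho^{-3}\lesssim\int_0^\infty1_{\{x_1<h,\ |v_1|<h^{1/3}\}}h^{-2}dh$, we obtain (2.4).

**Step 2. We show that**
$$\int_{v_1>0}v_1x_1^{-5/3}|u|^2\lesssim\|f\|^2.\tag{2.5}$$
We construct a self-similar supersolution of the adjoint equation. Self-similar profiles in $z$ are classical for this equation [HJV].

Choose a smooth $b>0$ with $b'>0$, such that $b=1+|z|^{-3}$ for $z\le-1$ and $b=z^2/3$ for $z\ge3$. Set
$$w(z)=2\int_z^\infty e^{2(z^3-s^3)/9}b(s)\,ds,\qquad W=x_1^{-2/3}w(z)>0.$$
Then $\frac13z^2w-\frac12w'=b$. We have $w=1$ for $z\ge3$, and $w=O(z^{-2})$ as $z\to-\infty$. The derivative $w'$ solves the same equation with $b'-\frac23zw$ in place of $b$. It is therefore given by the same integral formula, and $w'=O(\langle z\rangle^{-3})$. Consequently
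$$Z:=-v_1\partial_{x_1}W-\tfrac12\partial_{v_1}^2W=x_1^{-4/3}b'(z)\gtrsim W^2+(v_1)_+x_1^{-5/3},\qquad|\partial_{v_1}W|\lesssim\rho^{-3}.$$

Let $W_\varepsilon,Z_\varepsilon$ be these functions evaluated at $(x_1+\varepsilon,v_1)$. Pair the equation with $W_\varepsilon u$. The boundary term and the terms quadratic in $\nabla_vu$ are nonnegative, so
$$\tfrac12\int Z_\varepsilon|u|^2\le\|W_\varepsilon u\|\,\|f\|+C|F_1|\int\rho^{-3}|u|^2.$$
Use $W_\varepsilon^2\lesssim Z_\varepsilon$ and (2.4), then let $\varepsilon\to0$. This proves (2.5).

**Step 3. Differences in $x$.** For $0<h<1$, let $\tau=\tau_{j,h}$ and $\delta=(\tau-1)u$. On $\mathbb H$,
$$(L+1-\tfrac12\Delta_a)\delta=f_1+f_0,\qquad f_1=\tfrac12\Delta_{\tau a-a}\tau u,\qquad f_0=(\tau-1)f.$$
We have $|f_1|_-\lesssim h\|f\|$. By (S1), $[f_0]_{-1/3}\lesssim\||D_x|^{-1/3}(\tau-1)f^0\|$.

The incoming trace of $\delta$ vanishes if $j>1$. If $j=1$, it equals $u|_{x_1=h,\,v_1>0}$ for almost every $h$. Let $S(h)$ be the sum of $|f_1|_-$, $[f_0]_{-1/3}$ and the norm of this incoming trace. Plancherel's formula and (2.5) give
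$$\int_0^1h^{-5/3}S(h)^2dh\lesssim\|f\|^2.$$
Green's formula and (2.2) give, respectively,
$$|\delta|_+^2+\|\gamma\delta\|^2\lesssim S^2+S[\delta]_{1/3},\qquad[\delta]_{1/3}\lesssim S+|\delta|_++\|\gamma\delta\|.$$
Hence $|\delta|_++[\delta]_{1/3}\lesssim S$. In particular $\|(\tau-1)^2u\|\lesssim h^{1/3}[\delta]_{1/3}\lesssim h^{1/3}S$. By (S3) with $m=2$ and $m=1$,
$$\|u\|_{H^{2/3}}+\|\nabla_vu\|_{H^{1/3}}\lesssim\|f\|.\tag{2.6}$$

**Step 4. Differences in $v$.** Let $Tu(x,v)=u(x,v+he_j)$ with $h>0$, and $D=(T-1)/h$. The incoming trace of $Du$ vanishes, and $LDu=DLu-\partial_{x_j}Tu$. By (S1), the pairing $\langle w,\partial_{x_j}\tilde w\rangle$ on $\mathbb H$ is continuous on $H^{1/3}\times H^{2/3}$.

Apply Green's formula to one-sided mollifications of $Du$ in $x$. They converge in $\mathcal E\cap H^{2/3}$, so we may pass to the limit. The result is
$$\|\nabla_vDu\|^2\lesssim\|\nabla_vDu\|\,\|f\|+\|\nabla_vu\|_{H^{1/3}}\|u\|_{H^{2/3}}.$$
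Use (2.6) and let $h\to0$. ∎

## 3 Geometric KFP operators on manifolds with boundary

### 3.1 Local form and a priori estimates

Fix a finite atlas with values in $\overline{\mathbb H}$, in which $\partial Q=\{x_1=0\}$ and $g=dx_1^2+m_{ij}(x)dx_idx_j$ with $i,j\ge2$. Choose it so that $a=g^{-1}$ satisfies $|a-I|\le\varepsilon_0$, where $\varepsilon_0$ comes from Corollary A.2. Extend $a$ to $\overline{\mathbb H}$ with the same properties. In the variable $v=g^{-1}p$,
$$\mathcal Y=v\cdot\partial_x+F(x,v)\cdot\partial_v,\qquad F_k=-\Gamma^k_{ij}v_iv_j,\qquad\Delta_p=\Delta_a.$$
With a subordinate partition of unity $(\chi_\alpha)$, we set $\|u\|_{H^s}=\sum_\alpha\|\chi_\alpha u\|_{H^s(\mathbb H;L^2_v)}$.

If $u\in\mathcal V$ and $Pu\in L^2$, then each $\chi_\alpha u$, cut off in $|p|$, lies in $\mathcal E$. This defines $\gamma u$. By density, if $w$ is another such function and has bounded momentum support,
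$$\langle\mathcal Yu,w\rangle+\langle u,\mathcal Yw\rangle=B(u,w):=\langle\gamma_+u,\gamma_+w\rangle-\langle\gamma_-u,\gamma_-w\rangle.\tag{3.1}$$
Since $\mathcal Y|p|^2=0$, the support condition can be removed when both traces are in $L^2$.

For a real cutoff $\phi=\phi(|p|)$ and $f=(P-i\lambda)u$, formula (3.1) gives
$$B(\phi u,\phi u)+\|\nabla_p(\phi u)\|^2+\||p|\phi u\|^2=2\operatorname{Re}\langle\phi^2u,f\rangle+\||\nabla_p\phi|u\|^2.\tag{3.2}$$
For $u\in D(K)$ we have $B(\phi u,\phi u)\ge0$. From now on, $\chi\in C_0^\infty((-2,2);[0,1])$ is even and equals $1$ on $[-1,1]$.

Taking $\phi=\chi(|p|/n)$ and $n\to\infty$ shows that $\langle u,\mathcal Ou\rangle\le\operatorname{Re}\langle u,f\rangle$. Thus $K-\frac d2$ is accretive. Next take $\phi=\langle p\rangle\chi(|p|/n)$. Its gradient is uniformly bounded, and $\|\phi^2u\|\le\|\langle p\rangle\phi u\|$, so the right side of (3.2) can be absorbed.

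For $u\ne0$ in $D(K)$, **normalize $\|f\|=1$ and define $\mu$ by $\|u\|=\mu^{-2}$.** We have proved
$$\mu^2\ge d/2,\qquad\|u\|_{\mathcal V}\lesssim\mu^{-1},\qquad\|\langle p\rangle^2u\|+\|\langle p\rangle\nabla_pu\|\lesssim1.\tag{3.3}$$

*Remark.* By interpolation between $s=0$ and $s=1$, a change of atlas or of fibre trivialization alters $\|u\|_{H^s}$ by a constant factor and a term $O(\|u\|^{1-s}\|\langle p\rangle\nabla_pu\|^s)=O(\mu^{2s-2})$. This is below all the bounds that follow, so the results do not depend on these choices.

Each $U=\chi_\alpha u$ satisfies
$$\big(L_0+F(x,v)\cdot\partial_v-\tfrac12\Delta_a\big)U=f_U,\qquad\|f_U\|\lesssim1.\tag{3.4}$$
Hence $L_0U=f_0+\operatorname{div}_vG$, where $G=\frac12a\nabla_vU-FU$ and $f_0=f_U+(\operatorname{div}_vF)U$. By (3.3),
$$\|f_0\|+\|G\|\lesssim1,\qquad\|\langle v\rangle^{-1}G\|+|U|_+\lesssim\mu^{-1}.$$
In particular $|L_0U|_-\lesssim1$. Lemma 2.1 and (2.3) give
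$$\|\gamma u\|\lesssim\mu^{-1/2},\qquad\|u\|_{H^{1/3}}\lesssim\mu^{-2/3}.\tag{3.5}$$

Let $\sum_k\beta_k(v)^2=1$ be a dyadic partition of unity, with $\langle v\rangle\approx2^k$ on $\operatorname{supp}\beta_k$. The same bounds give
$$\sum_k|\beta_kU|_+^2+\sum_k4^{-k}|L_0\beta_kU|_-^2\lesssim\mu^{-2}.$$
Apply Lemma 2.1 to each $\beta_kU$, multiply by $2^{-k}$ and sum. We get
$$\|\langle p\rangle^{-1/2}\gamma u\|\lesssim\mu^{-1}.\tag{3.6}$$
None of these constants depends on $\mathcal R$.

### 3.2 Maximal accretivity

We first solve the inflow problem by Lions' theorem [Lio], as in [Car, Nie]. For $\varphi\in C_0^\infty(\overline X)$ vanishing on $\Gamma_+$,
$$\operatorname{Re}\langle P_-\varphi,\varphi\rangle=\langle\varphi,\mathcal O\varphi\rangle+\tfrac12\|\gamma_-\varphi\|^2.$$
So, given $f\in L^2$ and $b\in L^2(\Gamma_-)$, there is $u\in\mathcal V$ with $\langle P_-\varphi,u\rangle=\langle\varphi,f\rangle+\langle\gamma_-\varphi,b\rangle$ for all such $\varphi$. By (3.1), $Pu=f$ and $\gamma_-u=b$. By (3.2),
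$$\|\gamma_+u\|^2+2\langle u,\mathcal Ou\rangle=\|b\|^2+2\operatorname{Re}\langle u,f\rangle.$$
Thus $u$ is unique, and $b\mapsto\gamma_+u$ is $1$-Lipschitz.

For $0<\varepsilon<1$, the contraction principle gives $u_\varepsilon$ with $Pu_\varepsilon=f$ and $\gamma_-u_\varepsilon=\varepsilon\mathcal R\gamma_+u_\varepsilon$. By (3.3) and (3.5), $u_\varepsilon$ and $\gamma u_\varepsilon$ are bounded in $\mathcal V$ and $L^2$. Take a weak limit as $\varepsilon\to1$, and identify its trace by (3.1). This gives $u\in D(K)$ with $Ku=f$. Hence $K-\frac d2$ is maximal accretive.

The same holds for $P_-$ with $\gamma_+u=\mathcal R^*\gamma_-u$. By (3.1) this operator is contained in $K^*$, so the two are equal.

### 3.3 Resolvent estimates

For $1\le t\le2$ put $u_t(q,p)=u(q,tp)$. Homogeneity of the geodesic flow gives $\mathcal Yu_t=t^{-1}(\mathcal Yu)_t$. Write $\mathcal Yu=i\lambda u+k$ with $k=f-\mathcal Ou$. Then (3.1) gives
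$$B(u,u_t)=\langle k,u_t\rangle+t^{-1}\langle u,k_t\rangle+i\lambda(t^{-1}-1)\langle u,u_t\rangle.$$
The first two terms on the right are $O(\|u\|\|f\|+\|u\|_{\mathcal V}^2)=O(\mu^{-2})$.

By (3.3), $\|u_t-u\|\lesssim(t-1)\|p\cdot\nabla_pu\|\lesssim t-1$. Choose $t-1=c\mu^{-2}$ with $c$ small, so that $|\langle u,u_t\rangle|\ge\frac12\mu^{-4}$. Then
$$|\lambda|\mu^{-6}\lesssim\mu^{-2}+|B(u,u_t)|.\tag{3.7}$$
By (3.2) we also have $0\le B(u,u)\le2\mu^{-2}$. There are three cases.

- In general, $|B(u,u_t)|\lesssim\|\gamma u\|^2\lesssim\mu^{-1}$. Hence $\langle\lambda\rangle\lesssim\mu^5$.
- If $\mathcal R$ commutes with dilations, then $u_t$ satisfies the boundary condition. The form $B$ is nonnegative on such functions, and $B(u_t,u_t)=t^{-d-1}B(u,u)$. The Cauchy–Schwarz inequality gives $|B(u,u_t)|\lesssim\mu^{-2}$. Hence $\langle\lambda\rangle\lesssim\mu^4$.
- If $\|\mathcal R\|<1$, then $\|\gamma u\|^2\lesssim B(u,u)\lesssim\mu^{-2}$. Again $\langle\lambda\rangle\lesssim\mu^4$.

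Together with (3.3), (3.5) and (3.6), this proves Theorem 1.1. It also proves (1.2), except for the Sobolev term.

### 3.4 Partition of unity and proof of Theorem 1.2

We localize in position at the scale $\langle p\rangle^{-1}$, as in [NSW]. Let $\beta\in C_0^\infty(\mathbb R^d)$ satisfy $\sum_{l\in\mathbb Z^d}\beta(\cdot-l)=1$. Put
$$U_{kl}=\beta(v-k)\,\beta(\langle k\rangle x-l)\,U,\qquad k,l\in\mathbb Z^d.$$
On each cell, $F(x,v)$ differs from a constant $F_{kl}$ by $O(\langle k\rangle)$. The field $\mathcal Y$ applied to the cutoff is $O(\langle k\rangle^2)$. Therefore (3.4) gives
$$\big(L_0+F_{kl}\cdot\partial_v+1-\tfrac12\Delta_a\big)U_{kl}=f_{kl},$$
where $f_{kl}$ is supported in the cell and $|f_{kl}|\lesssim|f_U|+\langle v\rangle^2|U|+\langle v\rangle|\nabla_vU|$. By (3.3) and bounded overlap,
$$\sum\|f_{kl}\|^2\lesssim1,\qquad\sum|U_{kl}|_+^2\lesssim\mu^{-2},\qquad\sum\|\gamma U_{kl}\|^2\lesssim\|\gamma u\|^2.\tag{3.8}$$
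For $0\le s\le1$,
$$\|U\|_{H^s}^2\lesssim\sum\|U_{kl}\|_{H^s}^2+\|\langle v\rangle U\|^2.\tag{3.9}$$
Indeed, let $\tilde\beta$ be a cutoff equal to $1$ on $\operatorname{supp}\beta$. For fixed $k$, the map $(w_l)\mapsto\sum_l\tilde\beta(\langle k\rangle x-l)w_l$ is uniformly bounded on $\ell^2$ sums for the norms $\|\cdot\|_{H^s}+\langle k\rangle^s\|\cdot\|$ with $s=0,1$. Interpolation gives (3.9).

Proposition 2.2, which is uniform in $F_{kl}$, gives
$$[U_{kl}]_{1/3}\lesssim|U_{kl}|_++\mu^{-1}\|f_{kl}\|+\|\gamma U_{kl}\|.$$
If $\|\mathcal R\|<1$, then $\|\gamma u\|\lesssim\mu^{-1}$. Summing, we get $\|u\|_{H^{1/3}}\lesssim\mu^{-1}\lesssim\langle\lambda\rangle^{-1/4}$. This completes (1.2).

If $\mathcal R=0$, Proposition 2.3 applies to every $U_{kl}$. Summing gives $\|U\|_{H^{2/3}}+\|\nabla_v^2U\|\lesssim1$. With (3.3) we get $\|\mathcal Ou\|\lesssim1$. Since $(\mathcal Y-i\lambda)u=f-\mathcal Ou$, this proves (1.3). ∎

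### 3.5 Proof of Theorem 1.3

Reflection commutes with dilations, so (1.1) holds with $\Lambda=\langle\lambda\rangle^{1/4}$.

We use the mirror extension of [Nie, DGY]. Let $\sigma$ change the sign of the first coordinate. For $x_1<0$, set
$$U(x,v)=jU(\sigma x,\sigma v),\qquad a(x)=a(\sigma x),\qquad F(x,v)=\sigma F(\sigma x,\sigma v).$$
By Green's formula and the boundary condition, (3.4) holds on $\mathbb R^{2d}$ with no term supported on $x_1=0$. The new force may be discontinuous, but it is still $O(|v|^2)$.

By (3.3), $\|\langle v\rangle^{-1}F\cdot\partial_vU\|\lesssim1$. Apply Corollary A.2 to $\langle v\rangle^{-1}U$, with zero force. This gives $\|\langle v\rangle^{-1}L_0U\|\lesssim1$.

Take the Fourier transform in $x$. The derivative of $v\cdot\xi-\lambda$ in the direction $\xi/|\xi|$ is $|\xi|$, so an integration by parts in $v$ gives
$$|\xi|\,\|\hat U(\xi,\cdot)\|^2\le2\,\|\langle v\rangle^{-1}(v\cdot\xi-\lambda)\hat U(\xi,\cdot)\|\;\|\langle v\rangle\nabla_v\hat U(\xi,\cdot)\|.$$
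This is a weighted case of the transfer of regularity in [Bou]; see also [Aus]. Integrating in $\xi$ and using (3.3), we obtain $\|U\|_{H^{1/2}}\lesssim1$.

Finally, suppose that $\partial Q$ is totally geodesic, so that $\partial_{x_1}m=0$ on $x_1=0$. Then $\Gamma^1_{ij}$ and $\Gamma^k_{1j}$ vanish there, and the extended force has Lipschitz coefficients. The decomposition of §3.4 now applies on the whole space. Corollary A.2, applied to each $U_{kl}$, gives (1.3) as before. ∎

## 4 Optimality

Write $x=(x_1,y)$, where $y=(x_2,\dots,x_d)$ are normal coordinates on $\partial Q$ centred at the relevant point. Let $e_2$ be the relevant tangent direction. Then
$$F_1=-\kappa(x,v'),\qquad\kappa=-\tfrac12\partial_{x_1}m_{ij}v_iv_j,\qquad|F'|\lesssim|x||v|^2+|v_1||v|.$$
The direction $e_2$ is convex when $\kappa(0,e_2)>0$. All functions below are defined in a small fixed chart and extended by zero, and $R\to\infty$.

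### 4.1 Gliding rays: proof of a)

The functions constructed here are whispering gallery modes. Packets at large tangential velocity also underlie the counterexamples of [NiVa].

Put $E=v_1^2+2x_1\kappa$. Then $\mathcal YE=2x_1\mathcal Y\kappa=O(x_1|v|^3)$. Set
$$u_R=\chi(R^2E)\,\chi(R|y|)\,\chi(R|v'-Re_2|)\,e^{iR^3x_2}.$$
This function is even in $v_1$, so it satisfies the specular condition.

On its support we have $\kappa\approx R^2$, $x_1\lesssim R^{-4}$, $|v_1|\lesssim R^{-1}$ and $|F'|\lesssim R$. Thus $\mathcal Y$ applied to each cutoff is $O(R^2)$, and each $v$-derivative costs a factor $O(R)$. Also $\mathcal Y(R^3x_2)=R^4+O(R^2)$. The modulus $|u_R|$ equals $1$ on a box with side lengths comparable to those of the support, and this box reaches $x_1=0$. Therefore, with $\lambda=R^4$,
$$\begin{gathered}\|(K-i\lambda)u_R\|\lesssim R^2\|u_R\|,\qquad\|u_R\|_{\mathcal V}\gtrsim R\|u_R\|,\\ \|\gamma u_R\|\approx R^{3/2}\|u_R\|,\qquad\|u_R\|_{H^s}\gtrsim R^{4s}\|u_R\|.\end{gathered}\tag{4.1}$$
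The last bound follows from (S2) for $s=1/3$, and by interpolation for $s>1/3$.

So each of the five terms in (1.1), with $\Lambda\approx R$, is comparable to $R^2\|u_R\|$. Without the exponential factor, (4.1) holds with $\lambda=0$. The closed graph theorem then excludes $D(K)\subset H^s$ for $s>1/2$.

For the exponent $1/5$ we concentrate on a single chord. Put $\tilde y=y+v_1v'/\kappa$ and $\phi_R=R^5x_2/v_2$, and set
$$u_R=\chi(R^2E)\,\chi(R^2|\tilde y|)\sum_\pm\chi(R|v'\mp Re_2|)\,e^{i\phi_R}.$$
On the support we now have $|y|\lesssim R^{-2}$ and $|F'|\lesssim1$. Hence
$$\mathcal Y\tilde y=v_1\mathcal Y(v'/\kappa)=O(R^{-1}),\qquad\mathcal Y\phi_R=R^5-R^5x_2F_2v_2^{-2}=R^5+O(R).$$
Each $v$-derivative still costs a factor $O(R)$.

Under $v\mapsto-v$ the amplitude is even and $\phi_R$ is odd. For large $R\in2^{\mathbb N}$ the supports are disjoint. Define
$$\mathcal R\gamma(q,p)=e^{i\vartheta(q,p)}\gamma(q,-p),$$
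with $\vartheta=2\phi_R$ on $\operatorname{supp}u_R$ and $\vartheta=0$ elsewhere. This $\mathcal R$ is unitary and local, and every $u_R$ lies in $D(K)$. The bounds (4.1) now hold with $\lambda=R^5$. ∎

### 4.2 Grazing rays: proof of b)

We follow a wave that is reflected at nearly grazing incidence. Put
$$F_0=-\kappa(0,Re_2)\approx R^2,\qquad\ell=v_1\partial_{x_1}+F_0\partial_{v_1},\qquad r=(v_1^2-2F_0x_1)^{1/2}.$$
Then $\ell r=0$ and $\partial_{v_1}r=v_1/r$. With $0\ne\beta\in C_0^\infty((1,4))$, define
$$w=\beta(Rr^2)\chi(v_1)e^{i\phi-\Theta},\qquad u=\chi(R|y|)\,\chi(|v'-Re_2|)\,e^{-iF_0x_2}\,w.$$
For $v_1<0$ take $\phi=Rv_1$ and $\Theta=0$. For $v_1>0$ take
$$\phi=R(v_1-2r),\qquad\Theta=\frac{R^2r}{12F_0}\Big[\Big(\frac{2v_1}r-1\Big)^3-1\Big].$$
On the support, $|v_1|\ge r\approx R^{-1/2}$, so $u$ is smooth. At $x_1=0$ both branches equal $\beta(Rr^2)e^{-iRr}$, so $u$ satisfies the specular condition.

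Since $F_1=F_0+O(R)$ on the support,
$$|Pu|\lesssim\big|(\ell-iF_0R-\tfrac12\partial_{v_1}^2)w\big|+R|\partial_{v_1}w|+R^2|w|.$$
On both branches $\ell\phi=F_0R$. For $v_1<0$ this gives $|Pu|\lesssim R^2$.

For $v_1>0$, put $\nu=R^{1/3}v_1$. We have $\ell\Theta=\frac12(\partial_{v_1}\phi)^2$ and $c\nu^3-1\le\Theta\le C\nu^3$. Moreover,
$$|\partial_{v_1}\phi|\approx R^{7/6}\nu,\qquad|\partial_{v_1}^2\phi|\lesssim R^{11/6}\nu^2,\qquad\big|\partial_{v_1}^k(we^{-i\phi})\big|\lesssim R^{2k/3}e^{-c'\nu^3}\quad(k\le2).$$
The terms $\ell\Theta$ and $\frac12(\partial_{v_1}\phi)^2$ cancel in the equation, and there remains $|Pu|\lesssim R^{13/6}e^{-c''\nu^3}$.

Now use $dx_1dv_1=F_0^{-1}r\,dr\,dv_1$. With $M=R^{-d-2}$,
$$\|Ku\|^2\lesssim M\big(R^4+R^{13/3}R^{-1/3}\big)=2MR^4.$$
The region $1\le\nu\le2$ carries a squared $L^2$ norm comparable to $MR^{-1/3}$. There $|\partial_{v_1}\phi|\approx R^{7/6}$ and $\partial_{x_1}\phi\approx R^{7/2}$, while the amplitude varies in $x_1$ on the scale $R^{-3}$. A translation by $cR^{-7/2}$ in $x_1$ therefore changes $u$ by an amount comparable to its norm on that region. Hence, for $0<s\le1$,
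$$\|\partial_{v_1}^2u\|^2\gtrsim MR^{13/3},\qquad\|u\|_{H^s}^2\gtrsim MR^{7s-1/3}.$$
Both are much larger than $MR^4$, the second when $s>13/21$. The closed graph theorem gives b). ∎

### 4.3 Strict contractions: proof of c)

For $\mathcal R=0$, take $\lambda=R^4$ and
$$u_R=\chi(R|x|)\,\chi(R|v+Re_1|)\,e^{-iR^3x_1}.$$
Its trace is outgoing, so $u_R\in D(K)$. We have $\|(K-i\lambda)u_R\|\lesssim R^2\|u_R\|$, while
$$\|u_R\|_{\mathcal V}\approx\|\gamma u_R\|\approx R\|u_R\|,\qquad\|u_R\|_{H^s}\gtrsim R^{3s}\|u_R\|.$$
This proves the first assertion.

For the second, write $p=r\omega$ with $|\omega|=1$, and put $\Phi(t)=1/(t\log(e/t))$. Define
$$\mathcal R\gamma(q,r\omega)=c\,\Phi(|\omega_n|)\int_{\omega_n^*>0}\gamma(q,r\omega^*)\,\omega_n^*\,d\omega^*.$$
Since $\int_0^1\Phi(t)^2t\,dt<\infty$, we have $\|\mathcal R\|<1$ for small $c>0$.

Some $u\in D(K)$ has $\gamma_-u=\Phi(|\omega_n|)b(q,r)$ with $b\ne0$. Otherwise $K$ would be contained in the absorbing realization, hence equal to it by maximality. But a smooth function whose trace is nonnegative, nonzero and compactly supported in $\Gamma_+$ satisfies the absorbing condition and not ours.

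In a boundary chart, choose a test function $\beta(y,r)$, supported in $r>0$, with $\int\bar\beta\,b\,r^{d-1}dr\,dq'\ne0$. Let $0\le\chi_1\in C_0^\infty((1,2))$ be nonzero, and put
$$\varphi_\varepsilon=\chi(x_1/\varepsilon^3)\,\chi_1(v_1/\varepsilon)\,\beta(y,|p|).$$
Green's formula reads
$$\langle\gamma_-\varphi_\varepsilon,\gamma_-u\rangle=\langle P_-\varphi_\varepsilon,u\rangle-\langle\varphi_\varepsilon,Ku\rangle.$$
Since $v_1\Phi(v_1/r)=r/\log(er/v_1)$, the left side is asymptotic to a nonzero multiple of $\varepsilon/\log(1/\varepsilon)$.

On the other hand, $\|P_-\varphi_\varepsilon\|\lesssim1$ and $\|\varphi_\varepsilon\|\lesssim\varepsilon^2$. If $u\in H^s$ with $1/3<s<1/2$, then (S2) makes the right side $O(\varepsilon^{3s}+\varepsilon^2)$. This is a contradiction. ∎

## 5 Variations and applications

**Spectrum.** In the setting of Theorem 1.2 or 1.3, or when $\mathcal R$ commutes with dilations, a Neumann series gives
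$$\operatorname{Spec}K\subset\{\operatorname{Re}z\ge c\langle\operatorname{Im}z\rangle^{1/2}\}.$$
This is the parabolic region known for closed manifolds. For general $\mathcal R$ the same holds with exponent $2/5$. If $\overline Q$ is compact, the resolvent is compact.

**Boundary conditions.** Theorem 1.1 covers the two cases left open in [Nie, §9.1]. Bounce-back, $\gamma_-u(q,p)=\gamma_+u(q,-p)$, commutes with dilations and so has resolvent exponent $1/2$. Partial specular reflection is allowed with any measurable coefficient $0\le\varepsilon(q,p)\le1$.

**Adding a potential.** For a Lipschitz potential $V$, the term $-\partial_qV\cdot\partial_p$ is skew-symmetric and bounded from $\mathcal V$ to $L^2$. Call $K_V$ the perturbed operator. The energy inequality gives $\|u\|_{\mathcal V}\lesssim\|(K_V-i\lambda)u\|$, and hence $\|(K-i\lambda)u\|\lesssim\|(K_V-i\lambda)u\|$. All the estimates therefore hold for $K_V$.

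## Appendix A. Translation invariant model problems

These estimates are classical; see [Bou] and [Nie, Appendix A]. We check that they are uniform in the force. Hats denote the Fourier transform in $x$.

**Lemma A.1.** *The operators $\pm L+\mu^2-\frac12\Delta_v$ are automorphisms of $\mathcal S(\mathbb R^{2d})$ and of $\mathcal S'(\mathbb R^{2d})$. For $\lambda=0$ their inverses preserve positivity. If $(\pm L+\mu^2-\frac12\Delta_v)w=k\in L^2$, then for almost every $\xi$, with norms in $L^2_v$,*
$$(\mu^2+|\xi|^{2/3})\|\hat w\|+\|\Delta_v\hat w\|+\|\widehat{Lw}\|\lesssim\|\hat k\|,\qquad\mu^2\|\hat w\|^2+\tfrac12\|\nabla_v\hat w\|^2\le\|\hat w\|\,\|\hat k\|.$$
*The constant is independent of $F,\lambda,\mu$.*

*Proof.* We treat the plus sign. Let tildes denote the full Fourier transform, and put $\varsigma(\eta)=\mu^2+\frac12|\eta|^2+i(F\cdot\eta-\lambda)$. Then
$$\tilde w(\xi,\eta)=\int_0^\infty\exp\Big(-\int_0^t\varsigma(\eta+s\xi)\,ds\Big)\,\tilde k(\xi,\eta+t\xi)\,dt.$$
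This formula gives invertibility on $\mathcal S$, and duality gives it on $\mathcal S'$. For $\lambda=0$ it is the time integral of Kolmogorov's positive Gaussian kernel.

Since $\int_0^t|\eta+s\xi|^2ds\ge t^3|\xi|^2/12$, we get $(\mu^2+|\xi|^{2/3})\|\hat w\|\lesssim\|\hat k\|$. For $k\in\mathcal S$, pairing the equation with $\hat w$ gives the second inequality. Pairing it with $-\Delta_v\hat w$ gives
$$\tfrac12\|\Delta_v\hat w\|^2\le\|\Delta_v\hat w\|\,\|\hat k\|+|\xi|\,\|\hat w\|\,\|\nabla_v\hat w\|,$$
and the last term is $O(\|\hat k\|^2)$. The equation then bounds $\widehat{Lw}$. The general case follows by density. ∎

**Corollary A.2.** *There is $\varepsilon_0>0$ with the following property. Let $a(x)$ be measurable, real and symmetric, with $|a-I|\le\varepsilon_0$. If $w\in L^2(\mathbb R^d_x;H^1_v)$ and $(L+1-\frac12\Delta_a)w=k\in L^2$, then*
$$\|\nabla_v^2w\|+\|Lw\|+\|w\|_{H^{2/3}}\lesssim\|k\|,$$
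*uniformly in $F$ and $\lambda$.*

*Proof.* By Lemma A.1, a Neumann series produces a solution with these bounds. Its difference with $w$ lies in the whole-space analogue of $\mathcal E$ and solves the homogeneous equation. It vanishes by Green's formula. ∎
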